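\documentclass{amsart}
\usepackage{amssymb}
\allowdisplaybreaks[4]
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\ah}{\mathbf{a}_{\rm hom}}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{hypothesis}{Hypothesis}[section]
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title[Optimal rates of convergence]{Optimal rates of convergence to the homogenized limit of parabolic equations in a massless random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

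\begin{document}

\begin{abstract}
We study discrete parabolic equations in divergence form whose coefficients are functions of the Langevin dynamics of a massless field with uniformly convex potential. Conlon and Fahim showed that the averaged solution converges to the homogenized one at a small algebraic rate, provided the potential has diagonal Hessian. We remove the restriction on the Hessian and determine the rate for every ellipticity ratio. It is $\ve$ in dimension three, $\ve^2|\log\ve|$ in dimension four, and $\ve^2$ in higher dimensions. The same rates hold pointwise for the averaged Green's function and its first two differences. We also show that for $d\ge3$ the two point function of the field differs from the homogenized Green's function by $O(|x|^{-d})$.
\end{abstract}

\maketitle

\section{Introduction.}
Let $u_\ve$ be the solution of the initial value problem
\be\label{eq}
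\frac{\pa u(x,t)}{\pa t}=-\na^*\ba(x,t)\na u(x,t),\quad x\in\Z^d,\ t>0,\qquad u(x,0)=f(\ve x).
\ee
Here $\na_ju(x)=u(x+\mathbf e_j)-u(x)$, and $\na^*$ is the adjoint of $\na$. The symmetric matrices $\ba(x,t)$ form a stationary random field with
\be\label{ell}
\la I_d\le\ba(x,t)\le\La I_d,\qquad 0<\la\le\La<\infty .
\ee
In an ergodic environment $u_\ve(x/\ve,t/\ve^2)$ converges as $\ve\to0$ to the solution of a constant coefficient problem \cite{loy},
\be\label{hom}
\frac{\pa u_{\rm hom}}{\pa t}={\rm div}(\ah\,{\rm grad}\,u_{\rm hom}),\qquad u_{\rm hom}(\cdot,0)=f .
\ee
Our subject is the rate of this convergence for the expectation $\av{u_\ve}$.

Conlon and Fahim obtained an algebraic rate in \cite{cf1} for environments satisfying a Poincar\'e inequality. In \cite{cf2} they treated the following environment, whose correlations are not integrable. Let $V:\R^d\to\R$ be $C^2$ with $\la I_d\le V''\le\La I_d$. For $0<m\le 1$ let $\phi$ be the stationary solution \cite{c1,fs} of
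\be\label{sde}
d\phi(x,t)=-\tfrac12\big[\na^*V'(\na\phi)(x,t)+m^2\phi(x,t)\big]dt+dB(x,t),\qquad x\in\Z^d,
\ee
where the $B(x,\cdot)$ are independent Brownian motions. By a \emph{massless process} we mean any limit of the finite dimensional distributions of $\phi$ along a sequence $m\to0$. When $d=2$ the limit is taken for $\na\phi$ only. Such limits exist (see \S2), and they include the Funaki--Spohn process used in \cite{cf2}. The main theorem of \cite{cf2} assumes that $d\ge3$, that $V''$ is diagonal and that $\ba=\tilde\ba(\phi)$. It bounds $\av{u_\ve}-u_{\rm hom}$ by $C\ve^\alpha$, with an unspecified $\alpha>0$ depending on $d$ and $\La/\la$. The best exponent mentioned there is $\alpha=1$, for $d\ge5$ and $\La/\la$ close to $1$.

Much has been learned since then. Armstrong, Bordas and Mourrat \cite{abm} developed a quantitative parabolic theory under finite range of dependence. Geng and Xu \cite{gx} and Pan, Wang and Xu \cite{pwx} obtained errors of first order in $\ve$, for solutions and for fundamental solutions. They assume a space-time spectral gap inequality, which the massless field does not satisfy. Deuschel, Kumagai and Slowik \cite{dks} proved an annealed local limit theorem under weak assumptions on the environment. For elliptic equations, strongly correlated coefficients are treated in \cite{gno}, and averaged solutions and Green's functions in \cite{cd,du,dlp}. In particular \cite{dlp} covers Gaussian fields with power law correlations when $\La/\la$ is close to $1$. Quantitative homogenization has been applied to the field \eqref{sde} itself in \cite{ad,aw}. To our knowledge the sharp rate in the problem of \cite{cf2} has not been found. For $0<\ve\le1$ set
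\[
\rho(\ve)=\ve\quad(d=3),\qquad \rho(\ve)=\ve^2\log(2/\ve)\quad(d=4),\qquad \rho(\ve)=\ve^2\quad(d\ge5).
\]

\begin{theorem}\label{t1}
Let $d\ge3$ and let $\phi$ be a massless process, where $V''$ need not be diagonal. Let $\ba(x,t)=\tilde\ba(\phi(x,t))$, where $\tilde\ba$ is $C^1$, satisfies \eqref{ell}, and has bounded derivative. There is a symmetric matrix $\ah$ satisfying \eqref{ell} such that, if $f(x)=\int e^{-i\xi\cdot x}d\nu(\xi)$ and $0<\ve\le1$, then
\be\label{main}
\sup_{x\in\ve\Z^d,\,t>0}\big|\av{u_\ve(x/\ve,t/\ve^2)}-u_{\rm hom}(x,t)\big|\le C\rho(\ve)\int(1+|\xi|^2)\,d|\nu|(\xi).
\ee
The constant $C$ depends only on $d,\la,\La,\|\tilde\ba'\|_\infty$.

The rate is optimal in every dimension. Take $V(z)=|z|^2/2$, $\tilde\ba(\phi)=(1+\delta\sin\phi)I_d$ and $f(x)=\cos x_1$, with $\delta>0$ sufficiently small. Then there is $c>0$ such that for all small $\ve$,
\be\label{low}
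\inf_{\kappa\ge0}\ \sup_{t>0}\big|\av{u_\ve(0,t)}-e^{-\kappa t}\big|\ge c\rho(\ve).
\ee
\end{theorem}

\begin{remark}
The class of $f$ in \eqref{main} contains $C^\infty_c(\R^d)$. The inequality \eqref{low} shows that no other constant coefficient equation, even one depending on $\ve$, approximates the mean to higher order.
\end{remark}

Let $G(x,t;y,s)$, $t\ge s$, be the Green's function of \eqref{eq}, and let $G_\ba(x,t)=\av{G(x,t;0,0)}$. Let $G_{\rm hom}(x,t)$ be the Green's function of \eqref{hom}. We write $\na^k$ for any $k$-fold lattice difference, and put
\[
\Gamma(x,t)=(1+t)^{-d/2}\exp\Big[-\gamma\min\Big\{|x|,\frac{|x|^2}{1+t}\Big\}\Big].
\]

\begin{theorem}\label{t2}
In the environment of Theorem \ref{t1} there are $C,\gamma>0$, depending only on $d,\la,\La,\|\tilde\ba'\|_\infty$, such that for $k=0,1,2$,
\be\label{green}
|\na^kG_\ba(x,t)-\na^kG_{\rm hom}(x,t)|\le C\rho(t^{-1/2})\,t^{-k/2}\,\Gamma(x,t),\qquad x\in\Z^d,\ t\ge1 .
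\ee
In the example of Theorem \ref{t1} the case $k=0$ is false with $o(\rho)$ in place of $\rho$.
\end{theorem}

Naddaf and Spencer \cite{ns} showed that the covariance of the massless field at a fixed time is governed at large scales by a constant coefficient elliptic operator. In \cite{cf2} this was made pointwise for diagonal $V''$, with relative error $|x|^{-\alpha}$. The exponent there approaches $1$ as $\La/\la\to1$. We obtain the exponent $2$ for all $\La/\la$.

\begin{theorem}\label{t3}
Let $d\ge2$, and assume in addition that $V$ is $C^3$ with $\|V'''\|_\infty<\infty$. For a massless process at a fixed time put $\mathcal C(x)=\av{\phi(x)\phi(0)}$ if $d\ge3$, and $\mathcal C(x)=-\frac12\av{[\phi(x)-\phi(0)]^2}$ if $d=2$. There is a symmetric matrix $\ba_V$ satisfying \eqref{ell}, and a fundamental solution $\mathcal G$ of $-{\rm div}(\ba_V\,{\rm grad})$, such that for $k=0,1,2$ and $|x|\ge3$,
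\[
|\na^k\mathcal C(x)-\na^k\mathcal G(x)|\le\begin{cases}C|x|^{-d-k},&d\ge3,\\ C|x|^{-2-k}\log|x|,&d=2.\end{cases}
\]
The constant $C$ depends only on $d,\la,\La,\|V'''\|_\infty$.
\end{theorem}

\begin{remark}
For $d\ge3$ the order $|x|^{-d}$ cannot be improved, since it is the order of the lattice correction for the free field. We do not know whether the logarithm is needed when $d=2$.
\end{remark}

The proof rests on three observations. First, the environment is a reversible Markov process, so the variances that matter are those of conditional expectations given the field at time $0$. They involve only the noise before time $0$, and energy inequalities bound them sharply (\S2). Second, $G_\ba$ is a semigroup up to an error which is quadratic in these fluctuations. This yields pointwise bounds (\S3) once low frequencies are understood (\S4). Third, the Nash--Aronson bounds hold on the lattice for full matrices $\ba$, although there is no maximum principle (Appendix). The discrete versions known to us, such as \cite{dss,gos}, impose sign conditions.

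Several ingredients are borrowed. The Fourier representation of $G_\ba$ comes from \cite{cn,cf1}, and the use of the Malliavin derivative of \eqref{sde} from \cite{cf1,cf2}. Variance bounds for correctors follow the tradition of \cite{go}, and the norm \eqref{minus} is that of \cite{kv}. Moving a sum from one pole of $G$ to the other by stationarity is a device of \cite{dd}. That averaging doubles the order of accuracy is known for elliptic equations \cite{du}. The exponential weights are those of Davies \cite{da}. The Appendix combines the compactness method of \cite{al} with compensated compactness \cite{mu}.

\section{Variance Estimates on the Correctors and the Green's Function}
Constants $C,c,\gamma$ never depend on $m$, and $\gamma$ may decrease from line to line. For a Hilbert space valued function $w$ on $\Z^d$ put $[w]_\psi^2=\sum_xe^{2\psi(x)}|w(x)|^2$. We write $[w]_\theta$ when $\psi(x)=\theta\cdot x$. Suppose that $|\na_j\psi|\le\vartheta\le1$ for all $j$, and that $\pa_tw+\na^*\ba\na w=\na^*g$. We pair the equation with $e^{2\psi}w$ and use
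\[
\na_j(e^{2\psi}w)=e^{2\psi}\big\{\na_jw+(e^{2\na_j\psi}-1)w(\cdot+\mathbf e_j)\big\}.
\]
The Schwarz and Gronwall inequalities then give
\be\label{en}
[w(t_1)]_\psi^2+\int_{t_0}^{t_1}[\na w]_\psi^2\,dt\le Ce^{C\vartheta^2(t_1-t_0)}\Big\{[w(t_0)]_\psi^2+\int_{t_0}^{t_1}[g]_\psi^2\,dt\Big\}.
\ee
The same holds for the time reversed equation, which $G$ satisfies in $(y,s)$. The next lemma is deterministic, and is proved in the Appendix.

\begin{lem}\label{nash}
There are $C,\gamma,\sigma>0$, depending only on $d,\la,\La$, such that for every measurable symmetric $\ba$ satisfying \eqref{ell},
\[
|G(x,t;y,s)|+(1+t-s)^{\sigma/2}\big(|\na_xG|+|\na_yG|\big)(x,t;y,s)\le C\Gamma(x-y,t-s).
\]
\end{lem}

From now on $|\theta|\le\theta_0$, where $\theta_0\le1$ is so small that
\be\label{gam}
[\Gamma(\cdot,t)]_\theta^2\le C(1+t)^{-d/2}e^{C|\theta|^2t}.
\ee

Fix $m>0$, and start \eqref{sde} from zero at time $-T$. By monotonicity of $V'$ and stationarity in $x$, these solutions converge in $L^2$ to $\phi$ at the rate $e^{-m^2T/2}$. Thus $\phi$ is an adapted function of the noise. Differentiating the Picard iteration and letting $T\to\infty$ gives its Malliavin derivative, as for periodic fields in \cite[\S4]{cf2}:
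\be\label{mal}
\mathbf D_{y,s}\phi(x,t)=e^{-m^2(t-s)/2}G^V(x,t;y,s)\quad(s<t),\qquad \mathbf D_{y,s}\phi(x,t)=0\quad(s>t).
\ee
Here $G^V$ is the Green's function for the coefficients $\frac12V''(\na\phi)$. The Clark--Ocone formula \cite{nu} and Burkholder's inequality show that
\be\label{conc}
\|F-\av F\|_{L^q}\le C_q\ {\rm ess\,sup}\,\|\mathbf DF\|_{L^2(\Z^d\times\R)},\qquad q<\infty.
\ee
We have $\av\phi=0$ by \eqref{sde}. Hence Lemma \ref{nash} bounds all moments of $\phi$ for $d\ge3$, and of $\na\phi$ for $d\ge2$, uniformly in $m$. Equation \eqref{sde} then bounds the time increments, so massless processes exist.

The process $\phi_t=\phi(\cdot,t)$ is Markov. It is reversible with respect to its one-time law $\mu$, being a limit of gradient diffusions on periodic cubes \cite{c1,fs}. Its semigroup on $L^2(\mu)$ is $e^{-tH}$, where $H\ge0$ is self-adjoint and commutes with the unit translations $\tau_j$. We put $\pa_j=\tau_j-1$ and $\cP F=F-\av F$. The norm of $L^2(\mu)$ is $\|\cdot\|$, and $(F,F')=\av{FF'}$ is the \emph{bilinear} pairing. We also regard $\ba=\ba(0,0)$ as a function of $\phi_0$.

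Let $D$ be the restriction of $\mathbf D$ to times $s<0$. It takes values in $\mathcal K=L^2(\Z^d\times(-\infty,0))$, whose norm we denote by $|\cdot|$. Suppose $F$ depends only on $\phi_t$, $t\ge0$. Then $E[F|\phi_0]$ is also the conditional expectation of $F$ given the noise before time $0$. The Clark--Ocone formula therefore gives
\be\label{po}
\big\|\cP E[F|\phi_0]\big\|^2\le\av{|DF|^2}.
\ee

\begin{hypothesis}\label{hyp}
There are constants $\beta,\ell>0$ such that $|D\ba(x,t)|^2\le\ell^2(1+t)^{-\beta}$ for all $x\in\Z^d$ and $t\ge0$.
\end{hypothesis}

By \eqref{mal} and Lemma \ref{nash}, this holds for $\ba=\tilde\ba(\phi)$ with $\beta=d/2-1$ and $\ell=C\|\tilde\ba'\|_\infty$. We assume it through \S4, and define
\[
M(T)=1+\int_0^T(1+s)^{-\beta}ds .
\]
The function $M$ increases, $M(T)/T$ decreases, and $T(1+T)^{-\beta}\le M(T)$. For $0<\eta\le1$,
\be\label{M}
\int_0^\infty e^{-\eta s}(1+s)^{-\beta}ds\le2M(1/\eta),\qquad\int_0^\eta M(1/s)\,ds\le C\eta M(1/\eta).
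\ee
When $\beta=d/2-1$, the quantity $\ve^2M(\ve^{-2})$ is comparable to $\rho(\ve)$.

For $0<\eta\le1$ and $p\in\C^d$ the corrector $\chi_p\in L^2(\mu)$ is defined by
\be\label{cor}
(\eta+H)\chi_p+\pa^*\ba(p+\pa\chi_p)=0 .
\ee
It is linear in $p$ and has mean zero. We shall use the norm
\be\label{minus}
\|F\|_-^2=(\bar F,(\eta+H)^{-1}F)=2\int_0^\infty e^{-2\eta s}\|e^{-sH}F\|^2ds .
\ee

\begin{proposition}\label{p1}
Let $\mathbf b=\ba-\ba_0$, where $\ba_0$ is a constant matrix, and suppose $|\mathbf b|\le\ell$. For real unit vectors $p$ we have $\|\pa\chi_p\|\le C\ell$ and
\[
\|\chi_p\|^2+\|\cP(\ba p)\|_-^2\le C\ell^2M(1/\eta),\qquad\|\cP(\mathbf b\,\pa\chi_p)\|_-^2\le C\ell^4M(1/\eta),
\]
where $C$ depends only on $d,\la,\La$.
\end{proposition}

\begin{proof}
By Lemma \ref{nash} the formula
\[
\varphi(y,s)=-\int_s^\infty e^{-\eta(t-s)}\sum_xG(x,t;y,s)\,\na^*(\ba p)(x,t)\,dt
\]
defines a bounded stationary field. It depends only on $\phi_t$, $t\ge s$, and it solves
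\be\label{back}
\eta\varphi-\pa_s\varphi+\na^*\ba(p+\na\varphi)=0 .
\ee
Multiply \eqref{back} at $y=0$ by $e^{-\eta s}$, integrate over $s>0$, and condition on $\phi_0$. The Markov property shows that $E[\varphi(0,0)|\phi_0]$ solves \eqref{cor}, so it equals $\chi_p$. Next multiply \eqref{back} by $\varphi$ and take expectations. Since $\av{\na\varphi}=0$, we obtain $\av{|\na\varphi|^2}^{1/2}\le\min\{\ell,\La\}/\la$. This bounds $\pa\chi_p$.

The Dyson series for $G$ can be differentiated term by term, and for $t\ge s\ge0$,
\be\label{duh}
DG(x,t;y,s)=-\int_s^t\sum_z\na_zG(x,t;z,r)\cdot D\ba(z,r)\na_zG(z,r;y,s)\,dr .
\ee
Hence $\sum_x|DG(x,t;y,s)|\le C\ell(t-s)$, and $W=D\varphi$ is bounded for $s\ge0$. It satisfies
\[
\eta W-\pa_sW+\na^*\ba\na W=-\na^*\{D\ba\,(p+\na\varphi)\}.
\]
Spatial translations act unitarily on $\mathcal K$, so we may sum by parts inside the expectation. With $n(s)=\av{|W(0,s)|^2}$ this gives
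\[
2\eta n-n'+\la\av{|\na W(0,s)|^2}\le\la^{-1}\av{|D\ba(0,s)|^2|p+\na\varphi(0,s)|^2}\le C\ell^2(1+s)^{-\beta}.
\]
Integrating against $e^{-2\eta s}$ and using \eqref{M}, we find that
\be\label{W}
n(0)+\la\int_0^\infty e^{-2\eta s}\av{|\na W(0,s)|^2}\,ds\le C\ell^2M(1/\eta).
\ee
By \eqref{po} we have $\|\chi_p\|^2\le n(0)$ and $\|e^{-sH}\cP(\ba p)\|^2\le\ell^2(1+s)^{-\beta}$. The Markov property also gives $e^{-sH}(\mathbf b\,\pa\chi_p)=E[(\mathbf b\na\varphi)(0,s)|\phi_0]$. Hence by \eqref{po},
\[
\|e^{-sH}\cP(\mathbf b\,\pa\chi_p)\|^2\le C\ell^4(1+s)^{-\beta}+2\ell^2\av{|\na W(0,s)|^2}.
\]
The proposition follows from \eqref{M}, \eqref{minus} and \eqref{W}.
\end{proof}

Except in \S5 we apply this with $\ba_0=0$ and $\ell\ge\La$. Define $\ba_\eta$ by $\ba_\eta p=\av{\ba(p+\pa\chi_p)}$. For real $p,p'$ we have
\[
p'\cdot\ba_\eta p=p'\cdot\av\ba p-\big(\pa^*\ba p',(\eta+H+\pa^*\ba\pa)^{-1}\pa^*\ba p\big).
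\]
Thus $\ba_\eta$ is symmetric, $\ba_\eta\le\La I_d$, and $\frac d{d\eta}\,p\cdot\ba_\eta p=\|\chi_p\|^2$. Pairing \eqref{cor} with $\chi_p$ shows that $p\cdot\ba_\eta p\ge\la\|p+\pa\chi_p\|^2\ge\la|p|^2$. By Proposition \ref{p1} and \eqref{M}, the limit $\ah=\lim_{\eta\to0}\ba_\eta$ exists, and
\be\label{aeta}
|\ba_\eta-\ah|\le C\eta M(1/\eta).
\ee

\begin{proposition}\label{p2}
Let $Y(x,t)=\cP E[G(x,t;0,0)|\phi_0]$. For $T\ge1$ and $k=0,1$,
\[
\frac1T\int_T^{2T}\av{[\na^kY(\cdot,t)]_\theta^2}\,dt\le CT^{-d/2-k-1}M(T)\,e^{C|\theta|^2T}.
\]
\end{proposition}

\begin{proof}
Put $W(x,t;y)=DG(x,t;y,0)$. By \eqref{po} it suffices to prove the bound with $W(\cdot,t;0)$ in place of $Y$. Let
\[
g_1(r)=\av{[\na_yG(0,0;\cdot,-r)]_{-\theta}^2},\qquad g_2(r)=\av{[\na_xG(\cdot,r;0,0)]_\theta^2}.
\]
From \eqref{en}, \eqref{gam} and Lemma \ref{nash} we have
\be\label{g}
\int_{T/4}^{2T}(g_1+g_2)\,dr\le CT^{-d/2}e^{C|\theta|^2T},\qquad T\ge1/2 .
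\ee
Write $W=W_1+W_2$, where $W_1$ is the part of the integral \eqref{duh} with $r<t/2$.

The function $W_2(\cdot,t;0)$ is the value at time $t$ of a solution of the forward equation which vanishes at time $t/2$. Its source is $-\na^*\{D\ba\na G(\cdot,\cdot\,;0,0)\}$. So \eqref{en} gives
\[
\av{[W_2(\cdot,t;0)]_\theta^2}\le Ce^{C|\theta|^2t}\int_{t/2}^t(1+r)^{-\beta}g_2(r)\,dr .
\]
For $W_1$ we sum over the other pole. The function $W_1(0,t;\cdot)$ is the value at time $0$ of a solution of the backward equation which vanishes at time $t/2$. Its source is $-\na^*\{D\ba\na G(0,t;\cdot,\cdot)\}$. Stationarity and \eqref{en} give
\[
\av{[W_1(\cdot,t;0)]_\theta^2}=\av{[W_1(0,t;\cdot)]_{-\theta}^2}\le Ce^{C|\theta|^2t}\int_0^{t/2}(1+r)^{-\beta}g_1(t-r)\,dr .
\]
We integrate both bounds over $T<t<2T$, and use \eqref{g} and $T^{1-\beta}\le CM(T)$. This proves the case $k=0$, for all $T\ge1/2$.

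For $k=1$ apply \eqref{en} to $W(\cdot,\cdot\,;0)$ on $[t_0,2T]$, where $T/2\le t_0\le T$:
\[
\int_T^{2T}\av{[\na W]_\theta^2}\,dt\le Ce^{C|\theta|^2T}\Big\{\av{[W(\cdot,t_0;0)]_\theta^2}+\int_{T/2}^{2T}(1+r)^{-\beta}g_2(r)\,dr\Big\}.
\]
It remains to average over $t_0$ and use the case $k=0$ together with \eqref{g}.
\end{proof}

\section{Proof of the Upper Bounds in Theorem \ref{t1} and Theorem \ref{t2}}
Let $\xi=\zeta+i\theta$, with $\zeta\in[-\pi,\pi]^d$ and $|\theta|\le\theta_0$. Define
\[
\pa_{j,\xi}=e^{i\xi_j}\tau_j-1,\qquad\pa^*_{j,\xi}=e^{-i\xi_j}\tau_j^{-1}-1,\qquad A_\xi=H+\pa_\xi^*\ba\pa_\xi ,
\]
and let $p(\xi)=\pa_\xi1$, so that $p_j(\xi)=e^{i\xi_j}-1$. Then $c|\zeta|\le|p(\xi)|\le C|\xi|$. We have $(F,\pa_\xi^*F')=(\pa_{-\xi}F,F')$, so the transpose of $A_\xi$ is $A_{-\xi}$. Since $\|\pa_\xi-\pa_{\bar\xi}\|\le C|\theta|$,
\be\label{sec}
\begin{split}
\Re(\bar F,A_\xi F)&\ge\|H^{1/2}F\|^2+\tfrac\la2\|\pa_\xi F\|^2-C|\theta|^2\|F\|^2,\\
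|\Im(\bar F,A_\xi F)|&\le C|\theta|\,\|F\|\,\|\pa_\xi F\| .
\end{split}
\ee
Thus for suitable $C$ the numerical range of $\tilde A=A_\xi+C|\theta|^2$ lies in a fixed sector about the positive axis, of half-angle less than $\pi/2$. Therefore $\|e^{-t\tilde A}\|\le1$ and $\|\tilde Ae^{-t\tilde A}\|\le C/t$ \cite[Ch.~IX, \S1.6]{ka}. Together with \eqref{sec} this gives
\be\label{smooth}
\|e^{-tA_\xi}\|\le e^{C|\theta|^2t},\qquad\|\pa_\xi e^{-tA_\xi}\|\le Ct^{-1/2}e^{C|\theta|^2t}.
\ee

Let $\Psi_{\xi,t}=\sum_xe^{i\xi\cdot x}E[G(x,t;0,0)|\phi_0]$. Integrate the backward equation for $\sum_xG(x,t;y,s)e^{i\xi\cdot x}$ over $0<s<t$ and condition on $\phi_0$. We obtain
\[
\Psi_{\xi,t}=1-\int_0^te^{-sH}\pa_\xi^*\ba\pa_\xi\Psi_{\xi,t-s}\,ds .
\]
Hence $\Psi_{\xi,t}=e^{-tA_\xi}1$, and
\[
\hat G(\xi,t):=\sum_xG_\ba(x,t)e^{i\xi\cdot x}=(1,e^{-tA_\xi}1).
\]
By transposition $\hat G$ is even in $\xi$, and
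\be\label{semi}
\hat G(\xi,s+t)=\hat G(\xi,s)\hat G(\xi,t)+(\cP\Psi_{-\xi,s},\cP\Psi_{\xi,t}).
\ee
Since $\av{\pa_\xi F}=p(\xi)\av F$, it follows from \eqref{smooth} that
\be\label{high}
|\hat G(\xi,t)|\le C|\zeta|^{-1}t^{-1/2}e^{C|\theta|^2t}.
\ee
For the constant coefficient $\ah$ the function $\hat G$ equals $e^{-t\kappa(\xi)}$, where $\kappa(\xi)=p(-\xi)\cdot\ah p(\xi)$. So this function also satisfies \eqref{high}. Put $\Delta(\xi,t)=\hat G(\xi,t)-e^{-t\kappa(\xi)}$. In the next section we prove:

\begin{lem}\label{lowf}
For $0<|\xi|\le1$ and $t\ge0$ one has $|\Delta(\xi,t)|\le C|\xi|^2M(|\xi|^{-2})\,e^{C|\xi|^2t}$.
\end{lem}

\begin{proposition}\label{p3}
For $k=0,1,2$ and $t\ge1$,
\[
|\na^kG_\ba(x,t)-\na^kG_{\rm hom}(x,t)|\le Ct^{-1-k/2}M(t)\,\Gamma(x,t).
\]
\end{proposition}

\begin{proof}
The monotonicity properties of $M$ give $|\xi|^2M(|\xi|^{-2})\le(1+|\xi|^2t)M(t)/t$. Using Lemma \ref{lowf} for $|\xi|\le1$, and \eqref{smooth} for $|\xi|\ge1$, we conclude that
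\be\label{low2}
|\Delta(\xi,t)|\le Ct^{-1}M(t)\,e^{C|\xi|^2t},\qquad t\ge1 .
\ee
Let $C_0$ be a large constant, and define
\[
I(t)=\frac{t^{d/2+1}}{M(t)}\ \sup_{|\theta|\le\theta_0}e^{-C_0|\theta|^2t}\int_{[-\pi,\pi]^d}(1+t|\zeta|^2)\,|\Delta(\zeta+i\theta,t)|\,d\zeta .
\]
This is locally bounded on $[1,\infty)$, and we claim that it is bounded. Let $t\ge3$ and $K\ge1$. By \eqref{low2}, the region $|\zeta|\le Kt^{-1/2}$ contributes at most a constant $C_K$ to $I(t)$. In the remaining region we use \eqref{semi} in the form
\[
\Delta(\xi,t)=\hat G(\xi,s)\Delta(\xi,t-s)+e^{-(t-s)\kappa(\xi)}\Delta(\xi,s)+(\cP\Psi_{-\xi,s},\cP\Psi_{\xi,t-s}),
\]
and average over $t/3\le s\le2t/3$. By \eqref{high} the first two terms contribute at most $CK^{-1}\sup_{[t/3,2t/3]}I$, with $C$ independent of $K$. The third is at most $\|\cP\Psi_{-\xi,s}\|^2+\|\cP\Psi_{\xi,t-s}\|^2$. Plancherel's theorem gives
\[
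\int|\zeta|^{2k}\|\cP\Psi_{\pm\xi,s}\|^2d\zeta\le C\av{[\na^kY(\cdot,s)]^2_{\mp\theta}},\qquad k=0,1 .
\]
By Proposition \ref{p2} with $T=t/3$, the third term therefore contributes at most $C$. Taking $K$ large we get $I(t)\le\frac12\sup_{[t/3,2t/3]}I+C$, which proves the claim.

By Poisson summation, the Fourier transform of $G_{\rm hom}(\cdot,t)$ restricted to $\Z^d$ is $e^{-t\xi\cdot\ah\xi}+O(e^{-ct+C|\theta|^2t})$. Since $\kappa$ is even, $\kappa(\xi)=\xi\cdot\ah\xi+O(|\xi|^4)$. Also $\Re\kappa(\xi)\ge c|\zeta|^2-C|\theta|^2$. Hence
\be\label{lat}
|e^{-t\kappa(\xi)}-e^{-t\xi\cdot\ah\xi}|\le Ct|\xi|^4e^{-c|\zeta|^2t+C|\theta|^2t}.
\ee
So $I(t)$ remains bounded when $\Delta$ is replaced by the transform of $G_\ba-G_{\rm hom}$. The symbol of $\na^k$ is $O(|\zeta|^k+|\theta|^k)$, and Fourier inversion gives
\[
|\na^k(G_\ba-G_{\rm hom})(x,t)|\le Ct^{-(d+k)/2-1}M(t)\,e^{\theta\cdot x+C|\theta|^2t}.
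\]
We finish by minimizing over $|\theta|\le\theta_0$.
\end{proof}

\begin{proof}[Proof of \eqref{main} and \eqref{green}]
For $m>0$ the bound \eqref{green} is Proposition \ref{p3} with $\beta=d/2-1$. Next we show that for all real $\xi\ne0$,
\be\label{unif}
\sup_{t>0}|\hat G(\xi,t)-e^{-t\xi\cdot\ah\xi}|\le C|\xi|^2M(|\xi|^{-2}).
\ee
This is trivial if $|\xi|\ge1$. If $|\xi|\le1$ and $t\le|\xi|^{-2}$, it follows from Lemma \ref{lowf} and \eqref{lat}. If $|\xi|\le1$ and $t\ge|\xi|^{-2}$, we sum Proposition \ref{p3} over $x$ and use that $M(t)/t$ decreases. Now
\[
\av{u_\ve(x/\ve,t/\ve^2)}=\int e^{-i\xi\cdot x}\,\hat G(\ve\xi,t/\ve^2)\,d\nu(\xi),
\]
and $|\ve\xi|^2M(|\ve\xi|^{-2})\le(1+|\xi|^2)\ve^2M(\ve^{-2})$. So \eqref{unif} implies \eqref{main} for $m>0$.

Finally let $m\to0$ along the sequence defining the massless process, and pass to a subsequence along which $\ah$ converges. The Dyson series expresses $G_\ba(x,t)$ and $\av{u_\ve(x,t)}$ as uniformly convergent sums of time integrals of moments of $\ba$. These quantities therefore converge to their massless values. Since no constant depends on $m$, both bounds persist.
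\end{proof}

\section{Proof of Lemma \ref{lowf}}
Let $|\xi|^2\le\eta\le1$, and write $M=M(1/\eta)$, $p=p(\xi)$, $p'=p(-\xi)$. Define
\[
\|F\|_+^2=\eta\|F\|^2+\|H^{1/2}F\|^2+\|\pa F\|^2,
\]
and let $\|\cdot\|_*$ be the dual norm. Since $\|\pa_{\pm\xi}-\pa\|\le C\eta^{1/2}$, we have
\be\label{dual}
\|F\|_*\le\|F\|_-\le\eta^{-1/2}\|F\|,\qquad\|\pa_\xi^*F\|_*\le C\|F\| .
\ee
By \eqref{sec} we also have $\Re(\bar F,A_\xi F)\ge c\|F\|_+^2-C\eta\|F\|^2$.

We use $\Phi_\xi=1+\chi_p$ as an approximate eigenfunction of $A_\xi$. Put
\[
J=\ba(p+\pa\chi_p),\qquad r_j=p_j\tau_j\chi_p,\qquad\kappa_\eta=p'\cdot\ba_\eta p .
\]
Since $\pa_{j,\xi}=\pa_j+p_j\tau_j$, we have $\ba\pa_\xi\Phi_\xi=J+\ba r$. Since $\pa^*_{j,\xi}=\pa_j^*+p'_j\tau_j^{-1}$, equation \eqref{cor} gives
\be\label{quasi}
(\eta+A_\xi)\Phi_\xi=\eta+\kappa_\eta+S,\qquad S=\sum_jp_j'\tau_j^{-1}\cP J_j+\pa_\xi^*(\ba r).
\ee
From Proposition \ref{p1} and \eqref{dual},
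\be\label{S}
\|\chi_p\|\le C|\xi|M^{1/2},\qquad\|S\|_*\le C|\xi|^2M^{1/2}.
\ee

For the rest of this section $\eta=|\xi|^2$. The residual is
\[
R_\xi=(A_\xi-\kappa_\eta)\Phi_\xi=S-(\eta+\kappa_\eta)\chi_p ,
\]
and it satisfies $\|R_\xi\|_*\le C\eta M^{1/2}$. We claim that $N(\xi)=(\Phi_{-\xi},R_\xi)$ satisfies
\be\label{N}
|N(\xi)|\le C\eta^2M .
\ee
Indeed, \eqref{quasi} and \eqref{S} give $N(\xi)=N_3(p,p')+O(\eta^2M)$, where
\[
N_3(p,p')=\sum_jp_j'\big(\chi_{p'},\tau_j^{-1}\cP J_j\big)+\big(p'+\pa\chi_{p'},\ba r\big).
\]
This is a homogeneous cubic polynomial in $(p,p')$ with coefficients of size $O(M^{1/2})$. Since $p'=-p+O(\eta)$, it follows that $N_3(p,p')+N_3(p',p)=O(\eta^2M^{1/2})$. On the other hand $N$ is even, because $\kappa_\eta$ is even and $A_{-\xi}$ is the transpose of $A_\xi$. This proves \eqref{N}.

Let $Z_\xi(t)=e^{-tA_\xi}-e^{-t\kappa_\eta}$ and $w(t)=Z_\xi(t)\Phi_\xi$. Then $w(0)=0$ and $w'=-A_\xi w-e^{-t\kappa_\eta}R_\xi$. Pairing with $\bar w$ and using Gronwall's inequality, we get
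\be\label{w}
\|w(t)\|^2+\int_0^t\|w\|_+^2\,ds\le Ce^{C\eta t}\,t\,\|R_\xi\|_*^2\le Ce^{C\eta t}\eta M .
\ee
The function $h(t)=(\Phi_{-\xi},w(t))$ satisfies
\[
h'=-\kappa_\eta h-(R_{-\xi},w)-e^{-t\kappa_\eta}N(\xi),\qquad h(0)=0 .
\]
Hence \eqref{N} and \eqref{w} give $|h(t)|\le Ce^{C\eta t}\eta M$. Substituting $1=\Phi_\xi-\chi_p=\Phi_{-\xi}-\chi_{p'}$, we find that
\[
(1,Z_\xi1)=h-(\chi_{p'},Z_\xi\Phi_\xi)-(Z_{-\xi}\Phi_{-\xi},\chi_p)+(\chi_{p'},Z_\xi\chi_p).
\]
Each term is $O(e^{C\eta t}\eta M)$, by \eqref{smooth}, \eqref{S} and \eqref{w}. The left side equals $\hat G(\xi,t)-e^{-t\kappa_\eta}$. Finally $|\kappa_\eta-\kappa(\xi)|\le C\eta^2M$ by \eqref{aeta}, so we may replace $\kappa_\eta$ by $\kappa(\xi)$. \qed

\section{Proof of the Lower Bounds in Theorem \ref{t1} and Theorem \ref{t2}}
Let $V(z)=|z|^2/2$ and $\mathbf b=\ba-I_d=\delta\sin\phi(0)\,I_d$, with $\delta\le1/2$. Suppose $0<m^2\le\eta\le1$, and write $M=M(1/\eta)$ and $\chi=\chi_{\mathbf e_1}$. We first bound $\chi$ from below. With $L=\eta+H+\pa^*\pa$, equation \eqref{cor} reads
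\[
\chi=-\delta L^{-1}\pa_1^*\sin\phi(0)-L^{-1}\pa^*\cP(\mathbf b\,\pa\chi).
\]
The joint spectral theorem for $H$ and the $\tau_j$ gives $\|L^{-1}\pa^*F\|\le\|F\|_-$. So by Proposition \ref{p1} with $\ell=C\delta$, the second term has norm at most $C\delta^2M^{1/2}$.

To estimate the first term, project onto the linear functions of the Gaussian field $\phi_0$. This projection commutes with $H$ and the $\tau_j$. It sends $\sin\phi(0)$ to $e^{-\av{\phi(0)^2}/2}\phi(0)$, and $\av{\phi(0)^2}\le C$. On linear functions $H$ is the Fourier multiplier $\frac12(|p(k)|^2+m^2)$. Hence
\[
\|L^{-1}\pa_1^*\sin\phi(0)\|^2\ge c\int_{[-\pi,\pi]^d}\frac{|p_1(k)|^2\,dk}{(\eta+|p(k)|^2)^3}\ge c\int_{\sqrt\eta\le|k|\le2}\frac{dk}{|k|^4}\ge cM .
\]
For $\delta$ small and fixed we conclude that $\|\chi\|\ge cM^{1/2}$.

Now take $\xi=\ve\mathbf e_1$ and $\eta=K\ve^2\le1$, with $K\ge1$. Since $\xi$ is real, $(\bar F,(\eta+A_\xi)F)\ge c\|F\|_+^2$. Hence \eqref{S} gives
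\[
\|(\eta+A_\xi)^{-1}S\|\le C\eta^{-1/2}\|S\|_*\le C\ve K^{-1/2}M^{1/2}.
\]
From \eqref{quasi} we have
\[
(\eta+\kappa_\eta)\,\cP(\eta+A_\xi)^{-1}1=p_1(\xi)\chi-\cP(\eta+A_\xi)^{-1}S .
\]
Fix $K$ so large that the right side has norm at least $c\ve M^{1/2}$. Note that $0\le\kappa_\eta\le C\eta$, and that $A_\xi$ is self-adjoint. We obtain
\be\label{dbl}
\begin{split}
\eta^2\int_0^\infty\!\!\int_0^\infty e^{-\eta(s+t)}\big\{\hat G(\xi,s+t)&-\hat G(\xi,s)\hat G(\xi,t)\big\}\,ds\,dt\\
&=\eta^2\|\cP(\eta+A_\xi)^{-1}1\|^2\ge c\rho(\ve).
\end{split}
\ee
The lower bound for the double integral survives the limit $m\to0$, by dominated convergence.

If $\sup_t|\hat G(\xi,t)-e^{-\kappa t}|=\varpi$ for some $\kappa\ge0$, then the expression in braces is at most $3\varpi$. For $f=\cos x_1$ we have $\av{u_\ve(0,t)}=\hat G(\xi,t)$, so \eqref{low} follows.

Suppose finally that \eqref{green} with $k=0$ held with $o(\rho)$. Sum it over $x$, and fix $\tau>0$. The braces in \eqref{dbl} would then be $o(\rho(\ve))$, uniformly in $s,t\ge\tau/\eta$. They are $O(\rho(\ve))$ everywhere by \eqref{unif}. So the left side of \eqref{dbl} would be at most $C\tau\rho(\ve)+o(\rho(\ve))$, which is impossible for small $\tau$. \qed

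\section{Proof of Theorem \ref{t3}}
Let $m>0$ and $\ba=\frac12V''(\na\phi)$, so that $G=G^V$. By \eqref{mal} and Lemma \ref{nash},
\be\label{b0}
\int_{-\infty}^{t-\tau}\sum_y|\mathbf D_{y,s}\ba(x,t)|^2\,ds\le C(1+\tau)^{-\beta_0},\qquad\tau\ge0,\quad\beta_0=\tfrac d2-1+\sigma>0 .
\ee
Thus Hypothesis \ref{hyp} holds with $\beta=\beta_0$, and Proposition \ref{p3} implies that
\be\label{DD}
|\na^kG_\ba(x,t)|\le C(1+t)^{-k/2}\Gamma(x,t),\qquad k=0,1,2 .
\ee
To improve $\beta_0$ to $d/2$ we need annealed gradient bounds. Such bounds are proved in \cite{mo,pwx} under other assumptions on the environment. The second step below is a version of the large scale Lipschitz iteration of \cite{as,al}.

\begin{lem}\label{ann}
For every $q<\infty$,
\[
\|\na_xG(x,t;y,s)\|_{L^q}+\|\na_yG(x,t;y,s)\|_{L^q}\le C_q(1+t-s)^{-1/2}\,\Gamma(x-y,t-s).
\]
\end{lem}

\begin{proof}
We first show that there is $\delta>0$ such that
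\be\label{fl}
\|G(x,t;y,0)-G_\ba(x-y,t)\|_{L^q}\le C_q\,t^{-\delta/2}\,\Gamma(x-y,t),\qquad t\ge4 .
\ee
Let $u(z,s)=G(z,s;y,0)$, $v(z,s)=G(x,t;z,s)$ and $h(s)=\sum_z|\na u||\na v|$. For $s'<s$, the function $\mathbf D\ba(z',s')$ is supported in times before $s'$. So by \eqref{b0} its inner product with $\mathbf D\ba(z,s)$ is at most $C(1+s-s')^{-\beta_0/2}$. Formula \eqref{duh}, with $\mathbf D$ in place of $D$, now gives
\[
\|\mathbf DG(x,t;y,0)\|_{L^2(\Z^d\times\R)}^2\le C\int_0^t\!\!\int_0^th(s)h(s')(1+|s-s'|)^{-\beta_0/2}\,ds\,ds' .
\]
Lemma \ref{nash} shows that $h\le Ct^{-(d+\sigma)/2}$. For $1\le\tau\le t/4$ apply \eqref{en} to $u$ with the weight $\psi(z)=\theta_0|z-y|/\sqrt\tau$, and to $v$ with the weight $-\psi$. This yields
\[
\int_\tau^{2\tau}h\,ds\le C[u(\tau)]_\psi[v(2\tau)]_{-\psi}\le C\tau^{-d/4}\cdot\tau^{d/4}t^{-d/2}.
\]
The same argument applies near $s=t$, so $\int_0^th\le Ct^{-d/2}\log t$. Splitting the double integral at $|s-s'|=t^{\sigma/4}$, we bound it by $Ct^{-d-2\delta}$ for some $\delta>0$. By \eqref{conc} the left side of \eqref{fl} is at most $C_qt^{-d/2-\delta}$. It is also at most $C\Gamma(x-y,t)$, and the geometric mean of the two bounds gives \eqref{fl}.

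For the second step, let $w_r(y)$ be one component of $\na_xG(0,0;y,-r)$. Then $\sum_yw_r(y)=0$, and for $r'\ge r$,
\be\label{ck}
w_{r'}(y')=\sum_yw_r(y)\,G(y,-r;y',-r').
\ee
Choose $r_0\ge4$ so large that
\be\label{wt}
\sum_{y'}e^{|y'|/\sqrt r}\,\Gamma(y-y',t)\le Ce^{|y|/\sqrt r}\qquad\text{for }r\ge\max\{r_0,t\}.
\ee
For $r\ge r_0$ define
\[
n(r)=r^{1/2}\sum_ye^{|y|/\sqrt r}|w_r(y)|,\qquad b(r)=\sum_yy\,w_r(y).
\]
Then $|b(r)|\le n(r)\le Cr^{1/2}$, and $n(r')\le C(r'/r)^{1/2}n(r)$ for $r'\ge r$. For $K\ge4$ put
\begin{gather*}
Z(y,y')=G(y,-r;y',-Kr)-G_\ba(y-y',(K-1)r),\\
z(r)=K^{1/2}\sup_ye^{-|y|/\sqrt r}\sum_{y'}e^{|y'|/\sqrt{Kr}}\,|Z(y,y')| .
\end{gather*}
In \eqref{ck} with $r'=Kr$, expand $G_\ba(y-y',(K-1)r)$ to first order in $y$ about $y=0$. The term of order zero drops out, and the linear term produces $b(r)\cdot\na G_\ba$. By \eqref{DD} and \eqref{wt}, the remainder summed against $e^{|y'|/\sqrt{Kr}}$ is at most
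\[
C|y|^2(Kr)^{-1}e^{|y|/\sqrt{Kr}}\le CK^{-1}e^{|y|/\sqrt r}.
\]
Moreover $G_\ba$ is even and has total mass one, so it does not change first moments. Therefore, with $C_1$ independent of $K$,
\be\label{rec}
n(Kr)\le C_1|b(r)|+\{C_1K^{-1/2}+z(r)\}\,n(r),\qquad|b(Kr)-b(r)|\le z(r)\,n(r).
\ee

Fix $K$ with $C_1K^{-1/2}\le1/4$, and let $r_j=K^jr_0$. Bounding the supremum in $z(r)^q$ by a sum, we get $\av{z(r)^q}\le C_qr^{(d-q\delta)/2}$ from \eqref{fl} and \eqref{wt}. Let $j_*$ be the least index such that $z(r_j)\le\frac14r_j^{-\delta/4}$ for all $j\ge j_*$. By Chebyshev's inequality all moments of $r_{j_*}$ are bounded. By \eqref{rec}, the quantity $X_j=\max\{n(r_j),2C_1|b(r_j)|\}$ satisfies
\[
X_{j+1}\le(1+C_1r_j^{-\delta/4})X_j,\qquad j\ge j_* .
\]
Hence $X=\sup_{r\ge r_0}n(r)\le Cr_{j_*}^{1/2}$, and all moments of $X$ are bounded.

Now let $t\ge2r_0$ and $|\theta|\le\min\{\theta_0,r_0^{-1/2}\}$. Use \eqref{ck} with $r'=t$ and $r=\min\{t/2,|\theta|^{-2}\}$. By Lemma \ref{nash},
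\[
|w_t(y')|\le CXr^{-1/2}t^{-d/2}e^{\theta\cdot y'+C|\theta|^2t}\le CXt^{-(d+1)/2}e^{\theta\cdot y'+C'|\theta|^2t}.
\]
Minimizing over $\theta$ gives the bound on $\na_xG$. For $t\le2r_0$ that bound is contained in Lemma \ref{nash}. The bound on $\na_yG$ follows because the law of $\ba$ is invariant under time reversal.
\end{proof}

We now return to \S2. By \eqref{mal}, Lemma \ref{ann} and Minkowski's inequality,
\[
\av{|D\ba(x,s)|^4}^{1/2}\le C(1+s)^{-d/2}.
\]
Applying Duhamel's formula to \eqref{back}, with the unknown $p\cdot y+\varphi$, we see that
\[
p+\na\varphi(0,0)=\eta\int_0^\infty e^{-\eta t}\sum_x(p\cdot x)\,\na_yG(x,t;0,0)\,dt .
\]
So $\av{|p+\na\varphi|^4}\le C$ by Lemma \ref{ann}. That lemma also shows, after decreasing $\theta_0$, that \eqref{g} remains true when $g_1,g_2$ are defined with $\av{|\na G|^4}^{1/2}$ in place of $\av{|\na G|^2}$.

Hypothesis \ref{hyp} was used in two ways. It ensured that the Malliavin derivatives exist and are bounded, and for this \eqref{b0} suffices. It was also used to bound $\av{|D\ba(x,s)|^2|F|^2}$, where $F$ is $p$, $\na\varphi$, $p+\na\varphi$ or a gradient of $G$. By the Schwarz inequality each such term is at most $C(1+s)^{-d/2}\av{|F|^4}^{1/2}$. Hence Propositions \ref{p1} and \ref{p2} hold with $\beta=d/2$, the constants absorbing $\ell$. So does Proposition \ref{p3}, which was deduced from them. With this value of $\beta$ the function $M$ is bounded for $d\ge3$, and $M(t)\le C\log(2+t)$ for $d=2$.

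In the time normalization of \eqref{sde}, the Helffer--Sj\"ostrand representation \cite{c1,gos,hs,ns} reads
\[
\av{\phi(x)\phi(0)}=\frac12\int_0^\infty e^{-m^2t/2}\,G_\ba(x,t)\,dt .
\]
Let $m\to0$ as in \S3. Second moments converge by \eqref{conc}, and \eqref{DD} provides domination. Thus $\mathcal C(x)=\frac12\int_0^\infty G_\ba(x,t)\,dt$ for $d\ge3$. For $d=2$ the same holds with integrand $G_\ba(x,t)-G_\ba(0,t)$. Put $\ba_V=2\ah$. Then
\[
\mathcal C(x)-\mathcal G(x)=\frac12\int_0^\infty\{G_\ba(x,t)-G_{\rm hom}(x,t)\}\,dt,\qquad x\ne0,
\]
where for $d=2$ the additive constant in $\mathcal G$ is chosen to make this true. For $|x|\ge3$, the interval $t\le1$ contributes $O(e^{-c|x|})$ to the differences of order $k\le2$. By Proposition \ref{p3} the rest contributes at most
\[
C\int_1^\infty t^{-1-k/2}M(t)\,\Gamma(x,t)\,dt\le C|x|^{-d-k}M(|x|^2).
\]
This proves Theorem \ref{t3}. \qed

\appendix
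\section{Green's Function Bounds without a Maximum Principle}
We prove Lemma \ref{nash}. Regard lattice functions as constant on the cells $x+[0,1)^d$, and let $Q_R=(-R,R)^d\times(-R^2,0)$. Let $\omega(u,R)$ be the root mean square over $Q_R$ of $u$ minus its mean over $Q_R$.

We use the De Giorgi--Nash--Moser theorem \cite[Ch.~III]{lsu} in the following form. Let $A$ be a measurable matrix field, not necessarily symmetric, with $v\cdot Av\ge\la|v|^2$ and $|A|\le3\La$. There are $C_2$ and $\sigma\in(0,1/2)$, depending only on $d,\la,\La$, such that each weak solution of $\pa_tU={\rm div}(A\,{\rm grad}\,U)$ in $Q_{1/2}$ has oscillation at most $C_2r^{2\sigma}\|U\|_{L^2(Q_{1/2})}$ on $Q_r$ for $r\le1/4$. Fix $\vartheta\le1/4$ with $2^{d/2}C_2\vartheta^\sigma<1$.

\begin{lem}\label{step}
There is $R_0$, depending only on $d,\la,\La$, with the following property. If $R\ge R_0$ and $\pa_tu+\na^*\ba\na u=0$ on $\Z^d\times[-R^2,0]$, then $\omega(u,\vartheta R)\le\vartheta^\sigma\omega(u,R)$.
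\end{lem}

\begin{proof}
Suppose not. Then there are $R_n\to\infty$, coefficients $\ba_n$ and solutions $u_n$, with mean zero and mean square one on $Q_{R_n}$, such that $\omega(u_n,\vartheta R_n)>\vartheta^\sigma$. Put $U_n(x,t)=u_n(R_nx,R_n^2t)$. Let $\na^n$ be the difference quotient with step $1/R_n$. Set $E_n=\na^nU_n$ and $J_n=\ba_n(R_nx,R_n^2t)E_n$, so that $\pa_tU_n=-(\na^n)^*J_n$.

Testing the equation with $U_n$ times the square of a lattice cutoff function bounds $E_n$ and $J_n$ in $L^2(Q_{3/4})$. This Caccioppoli inequality uses only \eqref{ell}. It follows that a spatial translation by a small vector $h$ changes $U_n$ by $O(|h|+R_n^{-1})$ in $L^2(Q_{2/3})$. By the equation, any fixed spatial mollification of $U_n$ is bounded in $H^1$ of space-time. Hence along a subsequence $U_n\to U$ strongly in $L^2(Q_{1/2})$, while $E_n\to E={\rm grad}\,U$ and $J_n\to J$ weakly. Also $\pa_tU={\rm div}\,J$.

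For $g\in C_c^\infty(Q_{1/2})$, testing the equation with $gU_n$ gives
\[
\int g\,J_n\cdot E_n=\frac12\int U_n^2\,\pa_tg-\sum_j\int J_{n,j}\,(\na_j^ng)\,U_n(\cdot+\mathbf e_j/R_n).
\]
The right side converges to $\frac12\int U^2\pa_tg-\int UJ\cdot{\rm grad}\,g$. This equals $\int g\,J\cdot E$, by the energy identity for $U$. Now $J_n\cdot E_n\ge\la|E_n|^2$ and $J_n\cdot E_n\ge|J_n|^2/\La$. Weak lower semicontinuity therefore gives
\[
J\cdot E\ge\la|E|^2,\qquad J\cdot E\ge|J|^2/\La\qquad\text{almost everywhere}.
\]
In particular $|J|\le\La|E|$. Define $A=\la I_d$ where $E=0$, and elsewhere
\[
A=|E|^{-2}\big\{(J\cdot E)I_d+JE^T-EJ^T\big\}.
\]
Then $AE=J$, $v\cdot Av\ge\la|v|^2$ and $|A|\le3\La$. So the continuum theorem applies to $U$, and $\omega(U,\vartheta)\le2^{d/2}C_2\vartheta^{2\sigma}<\vartheta^\sigma$. This contradicts the strong convergence of $U_n$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{nash}]
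We may assume that $\vartheta R_0\ge4$. Let $u$ be as in Lemma \ref{step}, and iterate that lemma down to a radius in $[\vartheta R_0,R_0)$. On the last cylinder $\omega$ is at most $CR^{-\sigma}\omega(u,R)$. The means over consecutive cylinders differ by terms of a geometric series. By the equation, $\pa_tu(x,t)$ is bounded by the deviation of $u$ from any constant at the sites next to $x$. So on the last cylinder mean square bounds imply pointwise bounds near the origin. We obtain
\be\label{loc}
|u(0,0)|^2+R^{2\sigma}|\na u(0,0)|^2\le CR^{-d-2}\int_{Q_R}u^2 .
\ee

Let $r=t-s\ge R_0^2$ and $|\theta|\le1$. Apply \eqref{loc}, centered at $(x,t)$ and with $R=\sqrt r$, to $u=\sum_yG(\cdot,\cdot\,;y,s)h(y)$. Using \eqref{en}, we get
\[
e^{2\theta\cdot x}\big\{|u(x,t)|^2+r^\sigma|\na u(x,t)|^2\big\}\le Cr^{-d/2}e^{C|\theta|^2r}[h]_\theta^2 .
\]
By duality,
\[
\sum_ye^{2\theta\cdot(x-y)}\big\{|G|^2+(1+r)^\sigma|\na_xG|^2\big\}(x,t;y,s)\le C(1+r)^{-d/2}e^{C|\theta|^2r}.
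\]
For $r\le R_0^2$ this follows from \eqref{en} alone. Reversing time gives the same bound with $\na_yG$ in place of $\na_xG$, and with the sum taken over $x$. Now use the semigroup property at the time $(s+t)/2$ and the Schwarz inequality. The left side of the inequality in Lemma \ref{nash} is then at most $C(1+r)^{-d/2}e^{-\theta\cdot(x-y)+C|\theta|^2r}$. Minimizing over $|\theta|\le1$ completes the proof.
\end{proof}

\end{document}
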